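# The smallest symmetric model over the maximal wonderful model of the braid arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callegaro and Gaiffi asked for the smallest model that projects onto the maximal De Concini–Procesi model of type $A_{n-1}$ and carries the hidden action of $S_{n+1}$. We solve this problem among all normal complete varieties. The solution is an explicit toroidal modification of $\overline M_{0,n+1}$, and every normal toric singularity occurs on it for large $n$. It equals their supermaximal model only for $n\le4$. For $n\ge5$ their model does not project onto the maximal model, and no smallest smooth solution exists. The least Picard number of a projective solution is $n^{(3+o(1))n}$ in the $\mathbb Q$-factorial case and $2^{n^{2+o(1)}}$ in the smooth case.

## 1. Introduction

We work over $\mathbb C$, with $n\ge3$ and $d=n-2$. Let $U=M_{0,n+1}$, with marked points $z_0,\dots,z_n$. Setting $z_0=\infty$ identifies $U$ with the projectivized complement of the braid arrangement.

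The minimal wonderful model is $\overline M=\overline M_{0,n+1}$. The maximal wonderful model $Y$ is the closure of the image of $U$ under the product of the maps
$$\phi_\pi=[z_i-z_j]_{\,i<j\text{ in one block of }\pi},$$
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ that have a non-singleton block [DP]. It is smooth and projective, carries an action of $S_n$, and maps to $\overline M$.

A *model* is a normal complete variety $X$ with an identification $\mathbb C(X)=\mathbb C(U)$. We write $X\ge X'$, and say that $X$ *dominates* $X'$, if the induced birational map is a morphism. A model is *symmetric* if the birational action of $S_{n+1}$ on it is regular. It is *admissible* if it is symmetric and dominates $Y$.

### Previous results

Callegaro and Gaiffi [CG] study the finite family $\mathcal L$ of models obtained by blowing up a building set of boundary strata of $\overline M$. Its largest member $B_n$, their *supermaximal model*, is the blow-up of all strata.

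Their main theorem [CG, Theorems 6.1 and 7.1] says that the only $S_{n+1}$-stable building set containing the centres of $Y\to\overline M$ is the set of all strata. They conclude that $B_n$ is the smallest admissible member of $\mathcal L$. Its Picard number is at most $n^n2^{O(n)}$.

The model $Y$ itself is well understood. Its boundary complex is a subdivision of tree space [AK], and it is a moduli space of multi-scale differentials [DRZ]. Such spaces have a logarithmic description [CGHMS]. To my knowledge there is no earlier minimality theorem beyond $\mathcal L$, and no estimate of the least size of an admissible model.

### New results

A *tree* means a stable tree with legs $0,\dots,n$. Its vertices have valence at least three, counting legs, and its *edges* are the bounded ones. The cones $\sigma_T=\mathbb R_{\ge0}^{E(T)}$ of edge lengths $(\ell_e)$ glue, by contraction of edges, to the boundary cone complex $\Delta$ of $\overline M$. Write $\delta(u,v)$ for the distance between two vertices.

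Define the *midpoint subdivision* $\Sigma$ of $\Delta$ by cutting each $\sigma_T$ along the *walls*
$$\delta(u,m)=\delta(m,v),\qquad m\text{ a vertex strictly between the vertices }u,v.\tag{1}$$
Let $Z_n\to\overline M$ be the associated toroidal modification.

**Theorem A.** The model $Z_n$ is projective and admissible, and every admissible model dominates it.

**Theorem B.** For $n\le4$ we have $Z_n=B_n$. For $n\ge5$:

1. No member of $\mathcal L$ dominates $Y$. In particular $B_n$ is not admissible.
2. There are two smooth projective admissible models that dominate no common $\mathbb Q$-factorial admissible model. Hence $Z_n$ is not $\mathbb Q$-factorial, and there is no smallest smooth admissible model.

Part 1 corrects the geometric conclusion of [CG]; I refer throughout to the arXiv version. Their combinatorial theorem and their cohomology computations are not affected. The point is that for $n\ge5$ the centres of $Y\to\overline M$ do not form a building set, so enlarging the set of centres need not give a morphism.

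Let $\rho_n^{\mathbb Q}\le\rho_n^{\rm term}\le\rho_n^{\rm sm}$ be the least Picard numbers of projective admissible models that are, respectively, $\mathbb Q$-factorial, $\mathbb Q$-factorial and terminal, and smooth.

**Theorem C.** As $n\to\infty$,
$$\rho_n^{\mathbb Q}=n^{(3+o(1))n},\qquad \rho_n^{\rm term}=2^{\Theta(n^2)},\qquad \rho_n^{\rm sm}=2^{n^{2+o(1)}}.$$
More precisely, $\rho_n^{\rm sm}\le 2^{O(n^2\log^2n)}$, and for every $n\ge4$,
$$\rho_n^{\rm term}\ \ge\ \rho(\overline M)+3\binom{n+1}{4}\prod_{j=1}^{n-3}(2^j-1)\ >\ 2^{\binom{n-2}{2}}.\tag{2}$$

The first inequality in (2) is an equality for $n=4$, where $Z_4$ is the blow-up of $\overline M$ at 15 points. I do not know whether the factor $\log^2n$ can be removed.

**Theorem D.** Let $V$ be a normal affine toric variety with a torus-fixed point. For all sufficiently large $n$, some open subset of $Z_n$ has a smooth morphism to $V$ whose image contains the fixed point.

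This is a form of Vakil's "Murphy's law" [V]. It is in the spirit of the toric universality theorem for logarithmic maps in [CNS].

## 2. Toroidal preliminaries

Let $p\in\overline M$ lie in the stratum with dual tree $T$. The boundary divisors through $p$ correspond to the edges of $T$. On a small neighbourhood $W$ of $p$, their equations $t_e$ define a smooth morphism $t:W\to\mathbb A^{E(T)}$. Let $t_{uv}$ be the product of the $t_e$ along the path from $u$ to $v$.

We use the following standard facts [KKMS, Chapter II], [CLS].

* A finite rational subdivision $\Gamma$ of $\Delta$ defines a model $X_\Gamma\ge\overline M$ containing $U$. Over $W$ it is the pull-back along $t$ of the toric variety of the fan $\Gamma|_{\sigma_T}$. Its boundary prime divisors correspond to the rays of $\Gamma$. It is symmetric if $\Gamma$ is invariant.
* Cutting $\sigma_T$ by hyperplanes $\langle a,\ell\rangle=\langle b,\ell\rangle$, with $a,b\in\mathbb N^{E(T)}$, gives the normalized blow-up of the product of the ideals $(t^a,t^b)$.
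* A star subdivision gives a projective morphism.
* If $\Gamma$ is simplicial, then $X_\Gamma$ is $\mathbb Q$-factorial. It is moreover terminal if, in each cone, the convex hull of $0$ and the primitive generators contains no further lattice point. It is smooth if $\Gamma$ is unimodular.

The walls (1) are compatible with contraction of edges. On a face of $\sigma_T$, a wall either restricts to a wall of the contracted tree or cuts out a face. Every wall of the contracted tree arises in this way. So $\Sigma$ and $Z_n=X_\Sigma$ are well defined.

Finally, if $X\ge\overline M$ is projective and $\mathbb Q$-factorial, then
$$\rho(X)=\rho(\overline M)+\#\{\text{exceptional prime divisors of }X\to\overline M\}.\tag{3}$$

## 3. Proof of Theorem A

Let $Y_r$ be the maximal model constructed with $z_r=\infty$, so that $Y_0=Y$. The group $S_{n+1}$ permutes the models $Y_0,\dots,Y_n$. An admissible model therefore dominates all of them.

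Part (a) of the next lemma is a local form of the description of $Y$ by level trees; compare [DRZ, CGHMS].

**Lemma 1.** Let $X\ge\overline M$, let $x\in X$ be a point, not necessarily closed, and let $T$ be the tree of its image $p\in\overline M$.

(a) Let $o$ be the vertex carrying leg $r$. The map $X\dashrightarrow Y_r$ is regular at $x$ if and only if the elements $t_{ou}$, for $u$ a vertex, are totally ordered by divisibility in $\mathcal O_{X,x}$.

(b) All the maps $X\dashrightarrow Y_r$ are regular at $x$ if and only if, for each triple in (1), one of $t_{um},t_{mv}$ divides the other in $\mathcal O_{X,x}$.

*Proof.* (a) Take $r=0$ and root $T$ at $o$. For distinct legs $i,j\ne0$, let $i\wedge j$ be the vertex where the paths from $o$ to $i$ and to $j$ separate. By stability every vertex has this form.

Consider the boundary divisor where the points indexed by $A\subsetneq\{1,\dots,n\}$ collide. Along it, $(z_i-z_j)/(z_k-z_l)$ has order $\mathbf 1_{\{i,j\}\subset A}-\mathbf 1_{\{k,l\}\subset A}$. This function is a unit on $U$. Choosing $k\wedge l=o$, we obtain
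$$\frac{z_i-z_j}{z_k-z_l}=(\text{unit})\cdot t_{o,\,i\wedge j}\quad\text{in }\mathcal O_{\overline M,p}.$$

A rational map $[f_0:\dots:f_s]$ is regular at $x$ exactly when some $f_i$ divides all the others. So if the $t_{ou}$ are totally ordered, every $\phi_\pi$ is regular at $x$.

Conversely, suppose every $\phi_\pi$ is regular at $x$, and let $u,v$ be vertices. If one lies on the path from $o$ to the other, divisibility is clear. Otherwise write $u=i\wedge j$ and $v=i'\wedge j'$. These four legs are distinct. For the partition with non-singleton blocks $\{i,j\}$ and $\{i',j'\}$, the map $\phi_\pi$ is $[t_{ou}:t_{ov}]$ up to units. Hence one of $t_{ou},t_{ov}$ divides the other.

(b) If $m$ is the median of the vertices $o,u,v$, then $t_{ou}/t_{ov}=t_{um}/t_{mv}$. So the condition in (b) implies the condition in (a) for every $r$.

Conversely, take a triple $u,m,v$ as in (1). Since $m$ has valence at least three, there is a leg $r$ reached from $m$ in a direction other than those of $u$ and $v$. For this $r$ the median of $o,u,v$ is $m$, and (a) applies. ∎

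In a local domain, a product of nonzero ideals is invertible if and only if each factor is. An ideal $(f,g)\neq 0$ is invertible if and only if one of $f,g$ divides the other. Lemma 1(b) and the universal property of the normalized blow-up therefore give, for every model $X$,
$$X\ge Z_n\iff X\ge Y_r\ \text{ for all }r.$$
The normalization of the closure of $U$ in $Y_0\times\dots\times Y_n$ has the same property, so it equals $Z_n$. Thus $Z_n$ is projective and admissible, and every admissible model dominates it. ∎

## 4. Proof of Theorem B

The model $B_n$ corresponds to the barycentric subdivision of $\Delta$, whose walls are $\ell_e=\ell_f$. For $n\le4$ a tree has at most two edges, so these are exactly the walls (1).

Let $n\ge5$. Choose a tree whose edges form a path $e_1,e_2,e_3$, with leg $0$ at the vertex between $e_1$ and $e_2$. Call the lengths $a,b,c$ and the local equations $t_1,t_2,t_3$.

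**Part 1.** On the chart of $B_n$ given by $a\ge b\ge c$, the functions $x=t_1/t_2$, $y=t_2/t_3$ and $w=t_3$ are part of a coordinate system. We have
$$t_1/(t_2t_3)=x/w.$$
Neither this function nor its inverse is regular where $x=y=w=0$. By Lemma 1(a), $B_n\not\ge Y$. Since $B_n$ dominates every member of $\mathcal L$, no member dominates $Y$.

**Part 2.** The walls for our tree are $a=b$, $b=c$, $a=b+c$ and $a+b=c$. Hence
$$\kappa=\{0\le a\le b,\ 0\le c\le b\}$$
is a cone of $\Sigma$. Its rays are spanned by $(0,1,0)$, $(1,1,0)$, $(0,1,1)$ and $(1,1,1)$. Let $Z_\kappa\subset Z_n$ be the corresponding open chart over $W$.

Define two invariant refinements of $\Sigma$ by adding walls in every $\sigma_T$:
$$\Sigma^+:\ \ell_e=\ell_f\ \ (e\neq f),\qquad\qquad \Sigma^-:\ \ell_e=\sum_{f\ne e}\ell_f .$$
The associated models $Z^\pm$ are projective. Indeed, they are the normalized blow-ups of $Z_n$ in the pull-backs of
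$$\prod_{D\ne D'}\bigl(\mathcal O(-D)+\mathcal O(-D')\bigr)\quad\text{and}\quad\prod_D\bigl(\mathcal O(-D)+\mathcal O(D-\partial)\bigr),$$
where $D,D'$ run over the components of the boundary $\partial$ of $\overline M$.

The refinements cut $\kappa$ along its two diagonals, $a=c$ and $b=a+c$ respectively, and add no ray to it. The four resulting cones have facet forms
$$(b-a,a-c,c),\quad(b-c,c-a,a),\quad(a,c,b-a-c),\quad(b-a,b-c,a+c-b).$$
Each triple is a lattice basis. So over $Z_\kappa$ the models $Z^\pm$ are two different small resolutions.

Let $X^\pm\to Z^\pm$ be equivariant projective resolutions that are isomorphisms over the smooth loci [K, Theorem 3.36]. Then $X^\pm$ are smooth, projective and admissible.

Suppose both dominate a $\mathbb Q$-factorial admissible model $X$. By Theorem A, $X\ge Z_n$. Over $Z_\kappa$, the morphisms $X^\pm\to X$ contract no divisor. The exceptional locus of a projective birational morphism to a normal $\mathbb Q$-factorial variety has pure codimension one [KM, Corollary 2.63]. So both morphisms are isomorphisms over $Z_\kappa$. Then $Z^+$ and $Z^-$ agree over $Z_\kappa$, a contradiction. ∎

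## 5. The lower bounds in Theorem C

### 5.1. Smooth and terminal models

Let $n\ge4$. Let $T$ be a trivalent tree whose edges form a path $e_1,\dots,e_d$. There are $(n+1)!/8$ such trees, and we fix a direction of the path in each. The tree $T$ is a point $p_T\in\overline M$ with local coordinates $t_1,\dots,t_d$.

Consider positive integers $\ell_1,\dots,\ell_d$ with
$$\ell_1=1,\qquad \ell_{j+1}\le\ell_1+\dots+\ell_j\quad(1\le j<d).\tag{4}$$
Let $E$ be the exceptional divisor of the weighted blow-up of $p_T$ with these weights, and let $\nu=\operatorname{ord}_E$. Thus $\nu(t_j)=\ell_j$.

**Lemma 2.** On every admissible model $X$ with terminal singularities, $\nu$ is the valuation of a prime divisor.

*Proof.* Let $\xi\in X$ be the generic point of the centre of $\nu$, and put $R=\mathcal O_{X,\xi}$. The point $\xi$ lies over $p_T$, and the valuation ring of $\nu$ dominates $R$.

By Lemma 1(b), either $q_j=t_1\cdots t_j/t_{j+1}$ or its inverse lies in $R$. By (4), $\nu(q_j)\ge0$. So if $q_j^{-1}\in R$, it has valuation zero and is a unit. In both cases $q_j\in R$. By induction on $j$, if some $t_j$ vanishes on a prime divisor through $\xi$, then $t_1$ vanishes on it too.

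Consider the rational top form
$$\omega=t_1\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}.$$
Along a prime divisor through $\xi$, the logarithmic form $\omega/t_1$ has at most a simple pole, and it has none unless some $t_j$ vanishes there. Hence the canonical divisor $K_X=\operatorname{div}_X\omega$ is effective near $\xi$.

At a general point of $E$, the functions $t_1$ and $s_j=t_j/t_1^{\ell_j}$ for $j\ge2$ are coordinates, and the $s_j$ are units. There $\omega=dt_1\wedge\bigwedge_{j\ge2}ds_j/s_j$. So $\operatorname{ord}_E\omega=0$.

Take a resolution $g:X'\to X$ on which $E$ appears. If $E$ were $g$-exceptional, its discrepancy $a(E,X)$ would be positive, and
$$0=\operatorname{ord}_E\omega=a(E,X)+\operatorname{ord}_E(g^*K_X)>0.$$
So $E$ is not $g$-exceptional. ∎

Different pairs $(T,\ell)$ give different divisors, all exceptional over $\overline M$. It remains to count the solutions of (4).

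The partial sums $x_j=\ell_1+\dots+\ell_j$ are the sequences with $x_1=1$ and $x_j<x_{j+1}\le2x_j$. These are the *tournament sequences* of [CK]. Let $N_j(x)$ count the ways to continue such a sequence by $j$ terms after the value $x$. Then $N_0=1$ and $N_{j}(x)=\sum_{y=x+1}^{2x}N_{j-1}(y)$. Since
$$\sum_{y=x+1}^{2x}y^{j-1}\ge\int_x^{2x}y^{j-1}\,dy=\frac{2^j-1}{j}\,x^j,$$
induction gives $N_j(x)\ge \frac{x^j}{j!}\prod_{i=1}^j(2^i-1)$.

Take $x=1$ and $j=n-3$, multiply by $(n+1)!/8$, and apply (3). This is the first inequality of (2). The second follows from $\prod_{j\ge1}(1-2^{-j})>1/4$.

### 5.2. $\mathbb Q$-factorial models

We construct $n^{(3-o(1))n}$ rays of $\Sigma$ in the interiors of maximal cones of $\Delta$. Each gives a divisor on $Z_n$ that is exceptional over $\overline M$. By Theorem A it has a strict transform on every admissible model. Then (3) gives $\rho_n^{\mathbb Q}\ge n^{(3-o(1))n}$.

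Let $n$ be large, $p=\lfloor n/\log n\rfloor$ and $h=\lceil\log_2n\rceil$. Start with a path $o,w_0,\dots,w_p$. Join $o$ to the root of a binary tree with $n-3-p$ vertices and at most $h$ levels. Add legs to make all $n-1$ vertices trivalent; this takes $n+1$ legs.

Set $\delta(o,w_i)=2^i$. The $\binom p2$ numbers
$$2^j-2^{i+1}\qquad(1\le i+1<j\le p)$$
are positive and distinct. Sort them and divide them into $h$ consecutive blocks, each of size at least $\lfloor\binom p2/h\rfloor$. For each vertex $u$ on level $s$ of the binary tree, choose $\delta(o,u)$ freely in block $s$. All edge lengths are then positive.

The resulting metric lies on the walls
$$\delta(o,w_i)=\delta(w_i,w_{i+1})\qquad(0\le i<p).$$
If $\delta(o,u)=2^j-2^{i+1}$, it also lies on the wall $\delta(u,w_i)=\delta(w_i,w_j)$. These equations determine the metric up to scale, so it spans a ray of $\Sigma$.

Different choices give different rays, because $\delta(o,w_0)=1$. This yields at least
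$$\Bigl\lfloor\tbinom p2/h\Bigr\rfloor^{\,n-3-p}=n^{(2-o(1))n}$$
rays for each labelling of the legs. The unlabelled tree has at most $(n+1)2^{n-1}$ automorphisms. It therefore has at least $n!/2^{n-1}=n^{(1-o(1))n}$ non-isomorphic labellings, which proves the claim.

## 6. The upper bounds in Theorem C

### 6.1. A $\mathbb Q$-factorial model

We start from the subdivision $\Sigma^+$ of Section 4. There are $(2n-3)!!\le(2n)^n$ maximal cones $\sigma_T$. In each, $\Sigma^+$ is defined by at most $n^3$ hyperplanes, including the facets. By deletion and restriction, $H$ hyperplanes in $\mathbb R^d$ determine at most $\sum_{j\le d}2^j\binom Hj$ faces. So the number $F$ of cones of $\Sigma^+$ satisfies
$$F\le(2n)^n(2en^3/d)^d=n^{3n}2^{O(n)}.$$

Fix a vertex $o$ of $T$. The functions $\delta(o,u)$, for $u\ne o$, are lattice coordinates on $\sigma_T$. In these coordinates each of our hyperplanes has an integral equation of $\ell^1$-norm at most $8$. By Cramer's rule and Hadamard's inequality, the primitive generator of any ray of $\Sigma^+$ has all edge lengths at most $8^d$.

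If a permutation preserves a cone of $\Sigma^+$, it fixes that cone pointwise. Indeed, it preserves the smallest cone of the barycentric subdivision of $\Delta$ containing the given cone. The rays of that barycentric cone belong to trees with different numbers of edges, so each is fixed.

We can therefore choose, equivariantly, a lattice point $v_\tau$ in the relative interior of each nonzero cone $\tau\in\Sigma^+$. We take it to be a sum of $\dim\tau$ linearly independent primitive generators of $\tau$. Its edge lengths are at most $K=d\,8^d$.

Perform star subdivisions at the $v_\tau$ in order of decreasing dimension. The result is an invariant simplicial subdivision $\Gamma_0$ whose cones correspond to chains in $\Sigma^+$. It has at most $F$ rays and at most $F^d$ maximal cones. The model $X_{\Gamma_0}$ is projective, admissible and $\mathbb Q$-factorial. Since $\rho(\overline M)\le2^n$, (3) gives
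$$\rho_n^{\mathbb Q}\le n^{3n}2^{O(n)}.$$

The subdivision $\Gamma_0$ also has the following property, used for the same purpose in [AW]:

$(*)$ Distinct rays of a cone lie in distinct $S_{n+1}$-orbits.

In an invariant simplicial subdivision satisfying $(*)$, each cone contains at most one point of any orbit. So the star subdivisions at the points of one orbit affect disjoint sets of cones. Performing all of them preserves invariance, simpliciality, projectivity and $(*)$.

### 6.2. A terminal model

Start with $\Gamma_0$. Suppose that in some cone the convex hull of $0$ and the primitive generators contains a further lattice point. Subdivide along the orbit of that point, and repeat.

Each step adds a ray, and all primitive generators keep edge lengths at most $K$. So the process stops with at most $(2n)^n(K+1)^d$ rays. The resulting model is terminal, and hence $\rho_n^{\rm term}\le2^{O(n^2)}$.

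### 6.3. An arithmetic lemma

For a smooth model we need a resolution procedure of small depth. We follow an idea of Bruns and von Thaden [BT]: change the coefficients of the subdividing vector within their residue classes, and measure progress by an additive function of the multiplicity. We combine this with Linnik's use of the large sieve.

**Lemma 3.** There is a function $f:\mathbb Z_{>0}\to\mathbb Z_{\ge0}$ such that:

(i) $f(ab)=f(a)+f(b)$ for all $a,b$;

(ii) for each prime $p$, every nonzero class modulo $p$ contains a positive integer $z$ with $f(z)\le f(p)-1$;

(iii) $f(m)=O(\log m\,\log\log(m+2))$.

*Proof.* Functions satisfying (i) and (ii) exist: put $f(p)=1+\max_{0<z<p}f(z)$ recursively. Now let $f(p)$ be the minimum of the values at $p$ of all such functions, and extend by (i). This $f$ satisfies (ii), as one sees by comparing it with a function attaining the minimum at $p$. By minimality,
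$$f(p)\le c+1\ \text{ if every nonzero class mod }p\text{ contains some }z>0\text{ with }f(z)\le c.\tag{5}$$
Otherwise we could lower $f(p)$ and keep (ii) at every prime. In particular $f(2)=1$.

*Step 1: $f(m)\le2(\log_2m)^2$.* By induction and (i), it suffices to treat an odd prime $p$. Put $L=\log_2p$. Given a nonzero class $z$, define $0<r_a<p$ by $2^ar_a\equiv z$.

If $r_a$ is odd, then $p-r_{a+1}=(p-r_a)/2$. So some $r_a$ with $a\le L$ is even, and then $r_{a+1}<p/2$. Applying (5) to the representatives $2^{a+1}r_{a+1}$ gives
$$f(p)\le1+(L+1)+2(L-1)^2\le2L^2,$$
since $L>4/3$.

*Step 2: most primes.* Fix a large $k_0$. For $k\ge k_0$ let $P_k$ be the set of the first $M=k^{19}$ primes. Put $Q_k=k^{10k}$. By Chebyshev's estimate, all elements of $P_k$ are less than $k^{20}$, and $k^{20}<Q_{k-1}$.

For a Dirichlet character $\chi$ put $S(\chi)=\sum_{l\in P_k}\chi(l)$. Call a prime $q\in(Q_{k-1},Q_k]$ *bad* if $|S(\chi)|>M/k$ for some non-principal $\chi$ modulo $q$. The primes up to $Q_{k_0-1}$ are not bad.

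The large sieve [IK, Theorem 7.13] gives
$$\sum_{q\le Q}\ \sum_{\chi\text{ primitive mod }q}\Bigl|\sum_{m\le N}a_m\chi(m)\Bigr|^2\le(Q^2+N)\sum_{m\le N}|a_m|^2 .$$
Apply it to $S(\chi)^k$, with $Q=Q_k$ and $N=k^{20k}$. Here $0\le a_m\le k!$ and $\sum a_m=M^k$. So the number of bad primes in $(Q_{k-1},Q_k]$ is at most
$$2k^{20k}\,k!\,M^k(k/M)^{2k}\le2k^{4k}.$$
If $k_0$ is large enough, it follows that
$$\sum_{q\text{ bad}}\frac1q<\frac12,\qquad \#\{q\le x:\ q\text{ bad}\}\le\sqrt x\quad\text{for all }x>0.\tag{6}$$

Suppose the prime $q\in(Q_{k-1},Q_k]$ is not bad. By orthogonality of characters, the number of $10k$-tuples from $P_k$ with product in a given nonzero class modulo $q$ is at least
$$\frac{M^{10k}}{q-1}\bigl(1-(q-2)k^{-10k}\bigr)>0.$$
By (5) and Step 1, $f(q)\le1+20k(20\log_2k)^2$. Since $\log q>10(k-1)\log(k-1)$, the bound (iii) holds uniformly for all primes that are not bad. By (i), it holds for all their products.

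*Step 3: all primes.* Let $p$ be prime and $0<z<p$. Consider the $4p$ integers $z+jp$ with $0\le j<4p$. They are less than $4p^2$ and prime to $p$. By (6), the number of them that have a bad prime factor is at most
$$\sum_{q\le4p^2,\ q\text{ bad}}\Bigl(\frac{4p}{q}+1\Bigr)<2p+2p.$$
So one of them has no bad prime factor. Step 2 and (5) now give (iii) for every prime, and (i) gives it for every $m$. ∎

### 6.4. A smooth model

We work with invariant simplicial subdivisions satisfying $(*)$, together with an equivariant choice of a nonzero lattice vector on each ray. These *marked vectors* need not be primitive. The *multiplicity* $\mu$ of a maximal cone is the absolute value of the determinant of its marked vectors.

Start with $\Gamma_0$, marked by the $v_\tau$. Every multiplicity is at most $d!\,K^d=2^{O(n^2)}$. By Lemma 3, $f(\mu)\le D$ for all these cones, where $D=O(n^2\log n)$.

Suppose a maximal cone with marked vectors $v_1,\dots,v_d$ has multiplicity divisible by a prime $p$. Then there is a lattice point
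$$w=\frac1p\sum_{i\in I}z_iv_i,\qquad I\ne\emptyset,\quad p\nmid z_i .$$
Changing the $z_i$ modulo $p$, we may assume $z_i>0$ and $f(z_i)\le f(p)-1$. Perform the star subdivisions along the orbit of $w$, and use the points of that orbit as marked vectors. If $|I|=1$, this only changes the marking.

Each affected maximal cone, of multiplicity $\mu$ say, is replaced by $|I|\le d$ cones, of multiplicities $\mu z_i/p$. By (i),
$$f(\mu z_i/p)=f(\mu)+f(z_i)-f(p)\le f(\mu)-1 .$$
So the descendants of each initial maximal cone form a rooted tree of depth at most $D$, with at most $d$ children at each node. The process must therefore stop, and then all multiplicities equal $1$.

The final subdivision is unimodular. It has at most $F^dd^D=2^{O(n^2\log^2n)}$ maximal cones, each with $d$ rays. Its model is smooth, projective and admissible. By (3), $\rho_n^{\rm sm}\le2^{O(n^2\log^2n)}$. Together with Section 5 this proves Theorem C. ∎

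## 7. Proof of Theorem D

Write $V=\operatorname{Spec}\mathbb C[P]$ with $P=\tau^\vee\cap\mathbb Z^r$, where $\tau$ is a strongly convex rational cone of full dimension $r$. We may assume $r\ge1$. Order $\mathbb Z^r$ partially by $x\le y\iff y-x\in P$.

**Lemma 4.** There is a finite set $H\subset P\setminus\{0\}$ such that:

(a) $H$ is totally ordered;

(b) the differences of elements of $H$ include a generating set of $P$;

(c) if $\phi:H\cup\{0\}\to\mathbb R$ satisfies $\phi(2x+y)=2\phi(x)+\phi(y)$ whenever $x,y,2x+y\in H\cup\{0\}$, then $\phi$ is the restriction of a linear function.

*Proof.* Choose a lattice point $g$ in the interior of $\tau^\vee$. Choose a box $S=[-R,R]^r\cap\mathbb Z^r$, with $R\ge2$, that contains $2g$ and a generating set of $P$. Choose a positive integer $J$ so large that $L=Jg$ satisfies $L+s-s'>0$ for all $s,s'\in S$.

List the pairs $(x_k,y_k)\in S^2$ with $2x_k+y_k\in S$, for $k=1,\dots,t$. For indices $1\le c\le10^{t+1}$, define
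$$\epsilon(10^k+1)=x_k,\qquad\epsilon(10^k+3)=y_k,\qquad\epsilon(3\cdot10^k+5)=2x_k+y_k,$$
and $\epsilon(c)=0$ otherwise. Put $h_c=cL+\epsilon(c)$. Then
$$h_{3\cdot10^k+5}=2h_{10^k+1}+h_{10^k+3}.\tag{7}$$
Let
$$H=\{jg:1\le j\le J+2\}\ \cup\ \{h_c\}\ \cup\ \{cL:\epsilon(c)\in P\}.$$
The choice of $L$ gives $H\subset P\setminus\{0\}$ and (a). Every $s\in S$ is a value of $\epsilon$, because the pair $(0,s)$ is listed. This gives (b).

For (c), note that $\phi(0)=0$. After subtracting a linear function we may assume $\phi(g)=0$. By induction $\phi(jg)=0$ for $j\le J+2$; in particular $\phi(L)=0$. In the same way $\phi(cL)=0$ for all even indices $c$ and for $c=3$.

Suppose that $cL+s$ and $c'L+s$ lie in $H$, for indices $c<c'$ congruent modulo $4$. They differ by twice an even multiple of $L$, so $\phi$ agrees on them. In particular $\phi(cL)=0$ whenever $cL\in H$.

Apply (7) to the pair $(0,s)$. It shows that $\phi$ takes the same value $\psi(s)$ at $(10^k+3)L+s$ and at $(3\cdot10^k+5)L+s$. These two indices represent both odd classes modulo $4$. Hence
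$$\phi(cL+s)=\psi(s)\quad\text{for every odd index }c\text{ with }cL+s\in H .$$
In particular $\psi(0)=0$ and $\psi(2g)=\phi(L+2g)=0$. By (7), $\psi(2x+y)=2\psi(x)+\psi(y)$ whenever $x,y,2x+y\in S$.

This forces $\psi$ to be linear. Indeed, subtract the linear function that agrees with $\psi$ on the standard basis. The remainder $\psi_0$ is constant on classes modulo $2\mathbb Z^r$ in the box, and $2\psi_0(x)=\psi_0(2x)=0$ for $x\in\{0,1\}^r$. So $\psi_0=0$.

The linear function $\psi$ vanishes at $g$, and therefore agrees with $\phi$ on all of $H$. ∎

Now build a tree $T$ with vertex labels $\lambda(u)\in H\cup\{0\}$. It has a central vertex $o$ with label $0$, and the following arms:

* for each $x\in H$, an arm with one vertex, labelled $x$;
* for each $x\in H$ and $y\in H\cup\{0\}$ with $2x+y\in H$, an arm with an inner vertex labelled $x$ and an outer vertex labelled $2x+y$.

For any sufficiently large $n$, we can attach $n+1$ legs to make $T$ stable. Define a linear map $\iota:(\mathbb R^r)^*\to\mathbb R^{E(T)}$ by requiring that $\delta(o,u)=\langle\lambda(u),\eta\rangle$ at the point $\iota(\eta)$. For $\eta$ in the interior of $\tau$, all edge lengths are positive.

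There are two kinds of walls (1).

* If $m=o$, then $u,v$ lie on different arms. The equation of the wall pulls back to $\lambda(u)-\lambda(v)$.
* Otherwise $m$ and $u$ are, after possibly exchanging $u$ and $v$, the vertices of an arm labelled $x$ and $2x+y$, and $v$ lies outside that arm. The wall is $\delta(o,u)=2\delta(o,m)+\delta(o,v)$. Its equation pulls back to $y-\lambda(v)$.

By (a), each pulled-back equation is either zero or of constant nonzero sign on the interior of $\tau$. So $\iota$ maps the interior of $\tau$ into the relative interior of a single cone $\gamma\in\Sigma$.

Conversely, take any point of $\gamma$. It lies on all the walls that contain $\iota(\tau)$. The walls of the first kind show that $\delta(o,u)$ depends only on the label, say $\delta(o,u)=\phi(\lambda(u))$. The walls of the second kind show that $\phi$ satisfies the relations in (c). So the point is $\iota(\eta)$ for some $\eta$.

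The point also satisfies the inequalities defining $\gamma$, so $\eta$ is non-decreasing along $H$. By (b), $\eta\in\tau$. Hence $\gamma=\iota(\tau)$.

By (b), $H$ generates the group $\mathbb Z^r$. So $\iota$ is injective, and $\iota(\eta)$ is integral exactly when $\eta$ is. The affine toric chart of $\gamma$ is therefore the product of $V$ and a torus. Its closed orbit lies over the origin of $\mathbb A^{E(T)}$.

Pull this chart back along the smooth morphism $t:W\to\mathbb A^{E(T)}$, whose image contains the origin. We obtain an open subset of $Z_n$ with a smooth morphism to $V$ whose image contains the fixed point. ∎
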